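\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SL}{\mathbf{SL}(2,\mathbb{C})}
\newcommand{\Herm}{\mathrm{Herm}(2)}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{\bf An elementary proof of the conformal representation
for surfaces of Bryant type in $\Lo^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Aledo--G\'alvez--Mira representation for
marginally trapped surfaces of Bryant type in $\Lo^4$. The holomorphic data
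of a surface are found by factoring its differential and applying Cramer's
rule. In the converse direction, one explicit change of frame removes the
singularities of the differential system.
\end{abstract}

\section{Introduction}

Bryant \cite{Bry} showed in 1987 that surfaces of mean curvature one in
hyperbolic $3$-space can be built from holomorphic data, as minimal surfaces
in $\R^3$ are built by the Weierstrass formula. Each of these two results has
a Lorentzian version, due to Kobayashi \cite{Kob} for maximal surfaces in
$\Lo^3$ and to Aiyama and Akutagawa \cite{AiAk} for surfaces in de Sitter space.

In 2005 Aledo, G\'alvez and Mira \cite[Theorem 9]{AGM} found one
representation that contains all four. It describes the \emph{surfaces of
Bryant type} in Minkowski space $\Lo^4$. These are the spacelike surfaces with
$\langle\bH,\bH\rangle=0$ and flat normal bundle whose metric is locally that
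of a minimal or a maximal surface.

Their proof starts from the Gauss--Codazzi--Ricci equations, a conformal Gauss
map and a holomorphic Hopf differential. It then uses Ricci's characterization
of minimal metrics, develops a pseudometric of constant curvature, and
normalizes a holomorphic lift of the Gauss map. The converse requires a study
of the regular singular points of a second order equation.

We know of no other proof of this theorem. Liu \cite{Liu} and Lee \cite{Lee}
later represented general marginally trapped surfaces, by data that must solve
partial differential equations. Pember \cite{Pem} characterized those with flat
normal bundle by Christoffel duality, and recovered the four classical
formulas from the transformation theory of $\Omega$-surfaces.

This paper proves the whole theorem without the tools of \cite{AGM} listed
above. The idea is as follows. View $\Lo^4$ as the space of Hermitian
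$2\times2$ matrices, and let $\psi$ be a surface of Bryant type with metric
$\rho^2|dz|^2$. The matrix $\psi_z$ has rank one, and it factors as
$\psi_z=wv^*$ with $w$ holomorphic and
\[
\det(w,v)=\rho,\qquad \det(w_z,v)=\rho_z .
\]
This is a linear system for $v$ with holomorphic coefficients. The hypothesis
on the metric says that $\rho=\bar s_1s_1-\ep\bar s_2s_2$ with $s_1,s_2$
holomorphic and $\ep=\pm1$. So the solution has the same shape,
$v=\bar s_1v_1-\ep\bar s_2v_2$, and the representation can be read off: its
frame is $F=(w/s_1,v_1)$ and its auxiliary function is $f=\det(v_1,v_2)$. For
the converse, it is enough to pass to the frame $(w/s_2,v_2)$ near the zeros
of $s_1$.

Several ingredients are borrowed. The Dirac system \eqref{dirac} with two real
potentials is Konopelchenko's construction of surfaces in $\Lo^4$ \cite{Kon};
see also \cite{Bay,Liu}. The pair $(s_1,s_2)$ is the usual spinor form of the
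Weierstrass data \cite{KuSc}, and spinors were applied to Bryant's surfaces in
\cite{BPS}. The polarization and continuation arguments in Lemmas \ref{metric}
and \ref{polar} are in the manner of Calabi \cite{Cal}. We prove what we need
of all this. The only result on special surfaces that we quote is the local
Weierstrass formula in $\R^3$ and $\Lo^3$, which serves to identify the metrics
in the definition.

Section 2 contains the factorization of $\psi_z$. In Section 3 we state and
prove the representation theorem. Section 4 shows that the same proof gives the
surface in closed form for generic values of the constants, and identifies the
classical cases. An appendix contains a lemma of linear algebra.

\section{Surfaces with flat normal bundle}

All surfaces are connected and of class $C^\infty$. We model $\Lo^4$ on $\Herm$
with $\langle m,m\rangle=-\det m$. Elements of $\C^2$ are columns, $(w,v)$ is
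the matrix with columns $w$ and $v$, and $*$ is the conjugate transpose. A
spacelike surface is \emph{marginally trapped} if its mean curvature vector
satisfies $\langle\bH,\bH\rangle=0$; zeros of $\bH$ are allowed. For a conformal
immersion $\psi$ with metric $\rho^2|dz|^2$ one has $\bH=2\psi_{z\bar z}/\rho^2$.

\begin{lem}\label{factor}
Let $\Sigma$ be the disk or the plane, and let $w,v:\Sigma\to\C^2$ satisfy
\begin{equation}\label{dirac}
\rho:=\det(w,v)>0,\qquad v_z=hw,\qquad w_{\bar z}=kv
\end{equation}
for real functions $h,k$. Then $wv^*=\psi_z$ for a spacelike immersion
$\psi:\Sigma\to\Lo^4$ with flat normal bundle, and
\begin{equation}\label{invariants}
ds^2=\rho^2|dz|^2,\qquad \langle\bH,\bH\rangle=-4hk/\rho^2 .
\end{equation}
Every conformal spacelike immersion of $\Sigma$ with flat normal bundle arises
in this way.
\end{lem}

\begin{proof}
Take first any $w,v$ with $\rho=\det(w,v)>0$, and write $v_z=hw+\tau v$ and
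$w_{\bar z}=\bar\sigma w+kv$ with complex coefficients. The $\Herm$-valued form
\begin{equation}\label{form}
wv^*dz+vw^*d\bar z=(w,v)\begin{pmatrix}0&dz\\ d\bar z&0\end{pmatrix}(w,v)^*
\end{equation}
is closed exactly when
\[
(wv^*)_{\bar z}=(w,v)\begin{pmatrix}\bar h&\bar\sigma+\bar\tau\\0&k\end{pmatrix}(w,v)^*
\]
is Hermitian, that is, when $h,k$ are real and $\tau=-\sigma$. In that case let
$\psi$ be a primitive. Taking determinants in the last two displays gives
\eqref{invariants}. The complexified tangent plane is spanned by $wv^*,vw^*$,
and the normal plane by $ww^*,vv^*$. Since $\rho_z=\det(w_z,v)-\sigma\rho$, the
coefficient of $w$ in $w_z$ is $\rho_z/\rho+\sigma$. Also
$(w^*)_z=\sigma w^*+kv^*$. Hence the normal field $N=ww^*/\rho$ satisfies
\begin{equation}\label{normal}
\nabla^\perp_{\partial_z}N=2\sigma N .
\end{equation}
So \eqref{dirac} holds if and only if \eqref{form} is closed and $N$ is parallel.
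If $N$ is parallel the normal bundle is flat, because a skew endomorphism of a
Lorentzian plane that kills a non-zero vector is zero.

Now let $\psi$ be conformal and spacelike, with flat normal bundle. Then
$\det\psi_z=0$ and $\psi_z\neq0$, so the image of $\psi_z$ is a line bundle over
the contractible surface $\Sigma$. A nowhere vanishing section $w$ gives
$\psi_z=wv^*$. By \eqref{form} the metric is $|\det(w,v)|^2|dz|^2$, so
$\det(w,v)$ has no zeros. We make it positive by multiplying $w$ and $v$ by the
same unimodular function. By \eqref{normal} the normal connection preserves the
line $\R N$, and by flatness this line has a parallel section $\mu^2N$, with
$\mu>0$. The pair $(\mu w,v/\mu)$ then satisfies \eqref{dirac}.
\end{proof}

\section{The conformal representation}

\begin{defi}[\cite{AGM}]
A spacelike surface in $\Lo^4$ is \emph{of Bryant type} if it is marginally
trapped, its normal bundle is flat, and its metric is locally that of a minimal
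surface in $\R^3$ or of a maximal surface in $\Lo^3$.
\end{defi}

Let $\ep=\pm1$. For a meromorphic function $g$ and a holomorphic $1$-form
$\omega$, consider the condition
\begin{enumerate}
\item[\bf C.1] $1-\ep|g|^2>0$, and $\omega$ vanishes exactly at the poles of $g$,
to twice the order of the pole.
\end{enumerate}
The Weierstrass formula \cite{Oss,Kob} states that the conformal spacelike
immersions with zero mean curvature into $(\R^3,dx_1^2+dx_2^2-\ep\,dx_3^2)$ are,
locally and up to congruence, exactly the maps
$\Re\int(1+\ep g^2,\,i(1-\ep g^2),\,2g)\,\omega$ with $(g,\omega)$ as in
{\bf C.1}. Their metric is $(1-\ep|g|^2)^2|\omega|^2$, and we call $(g,\omega)$
\emph{Weierstrass data} for this metric.

On a simply connected coordinate domain, {\bf C.1} means that
\begin{equation}\label{spin}
\omega=s_1^2\,dz,\qquad g=s_2/s_1,\qquad \rho:=|s_1|^2-\ep|s_2|^2>0
\end{equation}
for holomorphic functions $s_1\not\equiv0$ and $s_2$. The metric is then
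$\rho^2|dz|^2$. With a prime denoting $d/dz$, its curvature is
\begin{equation}\label{curv}
K=-\frac{4(\log\rho)_{z\bar z}}{\rho^2}=\frac{4\ep|W|^2}{\rho^4},
\qquad W:=s_1s_2'-s_2s_1'=s_1^2g' .
\end{equation}

\begin{lem}\label{metric}
A non-flat simply connected surface of Bryant type is conformally the disk or
the plane. Its metric is $\rho^2|dz|^2$ with $\rho$ as in \eqref{spin}, where
$s_1,s_2$ are globally defined and linearly independent.
\end{lem}

\begin{proof}
Cover the surface by coordinate disks on which the metric has Weierstrass data.
By \eqref{curv}, $K$ is real analytic, so it vanishes on no open set. Hence $\ep$
is the same on all the disks, and every local pair $(s_1,s_2)$ is linearly
independent. If two pairs give the same $\rho$ near a point, then by
Lemma \ref{polar}(i) they differ by a constant matrix. So every germ of
Weierstrass data at a point of one of the disks extends to that disk, and the
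extension gives the same $\rho$ by analyticity. The monodromy theorem now provides
global data $(g,\omega)$. The sphere carries no holomorphic $1$-form
$\omega\not\equiv0$, so uniformization completes the proof.
\end{proof}

Given constants $a,b\in\R$ and $c\in\C$, the second condition on the data is
\begin{enumerate}
\item[\bf C.2] The form $\big(c+(a+\ep b)g+\ep\bar cg^2\big)\omega$ has a
holomorphic primitive $f\not\equiv0$ for which $\omega\,dg/f$ is holomorphic.
\end{enumerate}
With such an $f$ we form the matrices
\[
\cA=\begin{pmatrix}0&(a+\ep\bar cg)\omega\\ dg/f&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}2\ep\Re(g\bar f\omega)&(1-\ep|g|^2)\omega\\
(1-\ep|g|^2)\bar\omega&0\end{pmatrix}.
\]

\begin{teo}[Aledo--G\'alvez--Mira]\label{main}
Let $\psi:\Sigma\to\Lo^4$ be a simply connected surface of Bryant type that is
not flat, and let $\ep$ be the sign of its curvature. Then, for a suitable
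orientation of $\Sigma$, there are data $g,\omega,a,b,c,f$ satisfying {\bf C.1}
and {\bf C.2} such that
\[
\psi=F\Omega F^*,
\]
where $F$ is a meromorphic curve in $\SL$, $\Omega$ takes values in $\Herm$, and
\begin{gather}
F^{-1}dF=\cA,\label{eqF}\\
d\Omega+\cA\Omega+\Omega\cA^*=\Theta.\label{eqO}
\end{gather}

Conversely, take $\ep=\pm1$ and data satisfying {\bf C.1} and {\bf C.2} on a
simply connected Riemann surface $\Sigma$. Then \eqref{eqF} and \eqref{eqO} have
solutions $F,\Omega$ of this kind. For any such solutions, $F\Omega F^*$ is a
surface of Bryant type defined on all of $\Sigma$, with metric
$(1-\ep|g|^2)^2|\omega|^2$. Its curvature has sign $\ep$ away from isolated
zeros, unless $g$ is constant, in which case the surface is flat.
\end{teo}

\begin{remark}
As in \cite{AGM}, $\Omega$ may be singular at the poles of $g$, and $F\Omega F^*$
is extended across them by continuity. The choice of orientation and the
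exception for constant $g$ are left implicit in \cite{AGM}. That paper also takes
$\bH$ to lie everywhere on the same one of the two null normal lines, a property
called \emph{regularity} in \cite{Pem}. Here it reads $k\equiv0$, up to
orientation. We deduce it from $\langle\bH,\bH\rangle=0$ in Step 2 below, and a
reader who grants it may skip that step.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\psi$, take $s_1,s_2$ from Lemma \ref{metric}, $g,\omega$ from
\eqref{spin}, and $w,v,h,k$ from Lemma \ref{factor}. Then {\bf C.1} holds,
$hk=0$, and $\det(w,v)=\rho=|s_1|^2-\ep|s_2|^2$.

\medskip\noindent\emph{Step 1: Cramer's rule.}
Let $D\subset\Sigma$ be a connected open set on which $k=0$. On $D$ the map $w$
is holomorphic, and $v_z=hw$ gives
\[
\det(w,v)=\rho,\qquad \det(w',v)=\rho_z .
\]
The holomorphic function $q=\det(w,w')$ is not identically zero. Otherwise
$w'=(\rho_z/\rho)w$, so $\rho_z/\rho$ would be holomorphic and $K$ would vanish on
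$D$. Thus $v=(\rho w'-\rho_zw)/q$, which is to say
\begin{equation}\label{split}
v=\bar s_1v_1-\ep\bar s_2v_2,
\end{equation}
where $v_1,v_2$ are the meromorphic maps
\begin{equation}\label{vj}
v_j=(s_jw'-s_j'w)/q .
\end{equation}
They satisfy $\det(w,v_j)=s_j$ and $\det(w',v_j)=s_j'$. Differentiating the first
identity and subtracting the second gives $\det(w,v_j')=0$. So there are
meromorphic functions $\alpha_1,\alpha_2$ with
\begin{equation}\label{key}
\det(w,v_j)=s_j,\qquad v_j'=\alpha_jw .
\end{equation}
Differentiating \eqref{split}, we find $h=\alpha_1\bar s_1-\ep\alpha_2\bar s_2$.
As $h$ is real, Lemma \ref{polar}(ii) gives constants $a,b\in\R$ and $c\in\C$ such
that
\begin{equation}\label{alpha}
(\alpha_1,\,-\ep\alpha_2)=(s_1,s_2)M,\qquad
M=\begin{pmatrix}a&\ep c\\ \ep\bar c&b\end{pmatrix}.
\end{equation}
In particular, on $D$,
\begin{equation}\label{h}
h=a|s_1|^2+b|s_2|^2+2\ep\Re(c\,s_1\bar s_2).
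\end{equation}

\medskip\noindent\emph{Step 2: one may take $D=\Sigma$.}
The change of orientation $(z,w,v,s_j)\mapsto(\bar z,iv,iw,\bar s_j)$ exchanges
$h$ and $k$, which settles the case $h\equiv0$. Otherwise, let $D$ be a component
of the interior of $\{k=0\}$ containing a point where $h\neq0$. A boundary point
of $D$ in $\Sigma$ would be a limit of points of the open set $\{k\neq0\}$, on
which $h=0$. So $h$ would vanish there to infinite order, and so would the right
side of \eqref{h}. This is impossible for a non-zero real analytic function on
$\Sigma$. Hence $D=\Sigma$.

\medskip\noindent\emph{Step 3: the data.}
By \eqref{key} and \eqref{alpha}, $v_j'$ has no poles, so neither does $v_j$. Put
\[
f=\det(v_1,v_2),\qquad F=(w/s_1,\ v_1).
\]
Then $f$ is holomorphic, and \eqref{vj} and \eqref{key} give
\begin{equation}\label{f}
fq=W,\qquad f'=\alpha_1s_2-\alpha_2s_1=cs_1^2+(a+\ep b)s_1s_2+\ep\bar cs_2^2 .
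\end{equation}
Since $\omega\,dg=W\,dz^2\not\equiv0$, this is {\bf C.2}. The same formulas give
$\det F=1$ and
\[
(w/s_1)'=\frac{q}{s_1^2}\,v_1=\frac{g'}{f}\,v_1,\qquad
v_1'=\alpha_1w=(a+\ep\bar cg)\,s_1^2\,(w/s_1),
\]
which is \eqref{eqF}. Finally $s_2v_1-s_1v_2=fw$ by \eqref{vj}, so
\begin{equation}\label{dict}
w=F\begin{pmatrix}s_1\\0\end{pmatrix},\qquad
v_1=F\begin{pmatrix}0\\1\end{pmatrix},\qquad
v_2=F\begin{pmatrix}-f\\g\end{pmatrix}.
\end{equation}
From \eqref{split} and \eqref{dict} alone we obtain
\begin{equation}\label{theta}
v=\bar s_1F\begin{pmatrix}\ep\bar gf\\1-\ep|g|^2\end{pmatrix},
\qquad\text{and so}\qquad
d\psi=wv^*dz+vw^*d\bar z=F\Theta F^* .
\end{equation}
On the other hand, $d(F\Omega F^*)=F(d\Omega+\cA\Omega+\Omega\cA^*)F^*$ for every
$\Omega$. Therefore \eqref{eqO} says precisely that $F\Omega F^*-\psi$ is
constant, and $\Omega=F^{-1}\psi(F^*)^{-1}$ has the required properties.

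\medskip\noindent\emph{Step 4: the converse.}
As $\omega\not\equiv0$, we may take $\Sigma$ to be the disk or the plane. Define
$s_j$ by \eqref{spin} and $\alpha_j$ by \eqref{alpha}. By {\bf C.2}, the function
$q=W/f$ is holomorphic and \eqref{f} holds. Where $s_1\neq0$ the form $\cA$ is
holomorphic, since $g'/f=q/s_1^2$, and \eqref{eqF} has local holomorphic
solutions in $\SL$. Near a zero of $s_1$ we have $s_2\neq0$, and we set
\[
A_j=\begin{pmatrix}0&\alpha_js_j\\ q/s_j^2&0\end{pmatrix},\qquad
T=\begin{pmatrix}1/g&-f\\0&g\end{pmatrix}.
\]
Here $\cA=A_1\,dz$, the matrix $A_2$ is holomorphic, and by \eqref{f}
\[
TA_2-A_1T=\begin{pmatrix}-W/s_2^2&\alpha_2s_1-\alpha_1s_2\\0&W/s_1^2\end{pmatrix}=T' .
\]
So near this point \eqref{eqF} is equivalent to the non-singular system
$(FT)'=(FT)A_2$. Thus \eqref{eqF} has a meromorphic solution in $\SL$ near every
point. Two local solutions differ by a constant left factor, so the monodromy
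theorem gives a global one.

Let $F$ be any such solution, and define $w,v_1,v_2$ by \eqref{dict}. The map $w$
has no poles: it is $s_1$ times the first column of $F$, and near a zero of $s_1$
it is $s_2$ times the first column of $FT$. The identities \eqref{key} hold,
because $\det F=1$ and because \eqref{eqF} and \eqref{f} give
\[
v_1'=\alpha_1w,\qquad
v_2'=(gv_1-fw/s_1)'=(\alpha_1s_2-f')\,w/s_1=\alpha_2w .
\]
In particular $v_1,v_2$ have no poles. Define $v$ by \eqref{split}. By
\eqref{key}, the pair $(w,v)$ satisfies \eqref{dirac} with $\rho$ as in
\eqref{spin}, $k=0$, and $h$ the real function \eqref{h}. Lemma \ref{factor} now
gives a marginally trapped immersion $\psi$ of $\Sigma$ with flat normal bundle
and metric $\rho^2|dz|^2$. It is of Bryant type by the Weierstrass formula, and
its curvature is \eqref{curv}. Since \eqref{theta} holds again, the solutions of
\eqref{eqO} are exactly the maps $\Omega=F^{-1}(\psi+m)(F^*)^{-1}$ with
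$m\in\Herm$ constant. For these, $F\Omega F^*=\psi+m$.
\end{proof}

\section{Examples}

\noindent{\bf A closed formula:} let $B=(v_1,-\ep v_2)$ and $s=(s_1,s_2)^t$.
Equations \eqref{split}, \eqref{key} and \eqref{alpha} give $\psi_z=ws^tB^*$ and
$B'=ws^tM$. In particular $\det B'=0$. If $\det M=ab-|c|^2\neq0$, then
$\psi_z=B'M^{-1}B^*$, so up to a translation
\[
\psi=BM^{-1}B^* .
\]
By \eqref{dict}, this solves \eqref{eqO} with no integration:
\[
\Omega=\frac{1}{ab-|c|^2}
\begin{pmatrix}a|f|^2&-f(\bar c+a\bar g)\\
-\bar f(c+ag)&b+2\Re(\bar cg)+a|g|^2\end{pmatrix}.
\]

\medskip\noindent{\bf The classical representations:} take $f=1$, $c=0$, $a=r$
and $b=-\ep r$. For $r>0$ the closed formula becomes
$\psi=(v_1v_1^*-\ep v_2v_2^*)/r$, where $(v_1,v_2)$ is a holomorphic null curve in
$\SL$. This is the formula of \cite{Bry} if $\ep=-1$, and that of \cite{AiAk} if
$\ep=1$. For $r=0$ one may take
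\[
F=\begin{pmatrix}1&0\\g&1\end{pmatrix},\qquad\text{which gives}\qquad
\psi_z\,dz=\begin{pmatrix}\ep g&1\\ \ep g^2&g\end{pmatrix}\omega .
\]
This is the Weierstrass formula in a spacelike ($\ep=-1$) or timelike ($\ep=1$)
hyperplane. Both specializations agree with those in \cite[Section 4]{AGM}.

\section*{Appendix}

Part (ii) of the next lemma is the linear algebra statement in the appendix of
\cite{AGM}, in the case that we need. Polarization gives a shorter proof of it.

\begin{lem}\label{polar}
Let $u_1,u_2$ be linearly independent holomorphic functions on a domain
$D\subset\C$, and let $\phi_1,\phi_2$ be meromorphic on $D$.
\begin{enumerate}
\item[\rm(i)] If $\phi_1\bar u_1+\phi_2\bar u_2=\xi_1\bar\chi_1+\xi_2\bar\chi_2$
with $\xi_j,\chi_j$ meromorphic, then $\phi_1,\phi_2$ are constant linear
combinations of $\xi_1,\xi_2$.
\item[\rm(ii)] If $\phi_1\bar u_1+\phi_2\bar u_2$ is real, then
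$(\phi_1,\phi_2)=(u_1,u_2)M$ for a constant Hermitian matrix $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Remove the poles from $D$, which leaves it connected. In case (i), the function
\[
\Phi(z,\zeta)=\sum_j\phi_j(z)\overline{u_j(\zeta)}-\sum_j\xi_j(z)\overline{\chi_j(\zeta)}
\]
is holomorphic in $(z,\bar\zeta)$, and $\Phi(z,z)=0$. Applying
$\partial_z^m\partial_{\bar z}^n$ to this identity shows that all Taylor
coefficients of $\Phi$ vanish at points of the diagonal, so $\Phi\equiv0$. The
values of $u=(u_1,u_2)^t$ span $\C^2$. Choosing two points $\zeta$ at which they
form a basis, and solving $\Phi(z,\zeta)=0$ for $\phi_1(z),\phi_2(z)$, we get (i).

In case (ii), apply (i) with $\xi_j=u_j$ and $\chi_j=\phi_j$ to get
$(\phi_1,\phi_2)=u^tM$ with $M$ constant. Then $\Phi\equiv0$ reads
$u(z)^t(M-M^*)\overline{u(\zeta)}=0$ for all $z,\zeta$, so $M=M^*$.
\end{proof}

\end{document}
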